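\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\CC P}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Disc}{Disc}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}

\title[Sasakian Smale-Barden manifolds with non-coprime torsion]{Sasakian structures on Smale-Barden manifolds with non-coprime torsion}
\author{Claude}
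\date{Autonomous unpublished manuscript}

\begin{abstract}
Mu\~noz and Tralle constructed Sasakian structures on the Smale-Barden manifolds with $H_2(M,\ZZ)=\ZZ^k\oplus(\oplus_{i=1}^r\ZZ_{m_i}^{2g_i})$, $i(M)=0,\infty$, $k\geq1$ and $m_i$ pairwise coprime. We remove the coprimality when $k$ is large. If at most four different powers of each prime occur in the torsion, a semi-regular Sasakian structure exists as soon as $k$ exceeds a universal constant. For arbitrary $m_i$ and $g_i$, a Sasakian structure exists as soon as $k$ exceeds a constant depending only on $r$.
\end{abstract}

\maketitle

\section{Introduction}

A {\it Sasakian structure} on an odd-dimensional manifold is given by a Riemannian metric whose metric cone is K\"ahler. A central problem of the book of Boyer and Galicki \cite{BG} is to find the {\it Smale-Barden manifolds}, that is, the closed simply connected $5$-manifolds, which carry one. By \cite{B,S}, such a manifold $M$ is determined by the group
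$$
H_2(M,\ZZ)=\ZZ^k\oplus\Big(\bigoplus_{p,i}\ZZ_{p^i}^{c(p^i)}\Big)
$$
and by the Barden invariant $i(M)$. One has $i(M)=0$ if $M$ is spin, and $i(M)=\infty$ if $w_2(M)$ is non-zero but vanishes on the torsion. In these two cases all $c(p^i)$ are even. Put
$$
t(p)=\#\{i\,|\,c(p^i)>0\},\qquad \bt(M)=\max_p t(p).
$$

\begin{definition}
$M$ satisfies the {\it condition G-K} if $i(M)\in\{0,\infty\}$, $\bt(M)\leq k+1$, and $t(2)\leq k$ when $i(M)=\infty$.
\end{definition}

Every Sasakian Smale-Barden manifold satisfies this condition \cite{K}, \cite[Corollary 10.2.11]{BG}.

\begin{question}[{\cite[Question 10.2.1]{BG}}]\label{q:BG}
Is the condition G-K sufficient for the existence of a Sasakian structure?
\end{question}

The answer is negative when $k$ is small. Koll\'ar \cite{K} found counterexamples with $k=0$. Mu\~noz \cite{Mu2} found counterexamples with $k=2$ and $\bt=3$, which were extended by Mu\~noz and Rojo \cite{MR}. In the positive direction, the general result is the following.

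\begin{theorem}[Mu\~noz--Tralle \cite{MT}]\label{thm:MT}
A Smale-Barden manifold with $i(M)\in\{0,\infty\}$, $\bt(M)\leq1$ and $k\geq1$ admits a semi-regular Sasakian structure.
\end{theorem}

For $\bt\geq2$ there are special families, such as those of Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite{CMST}, where the torsion involves a single prime and all the non-zero $c(p^i)$ are equal. Also, any fixed torsion group is easily realized for large $k$, by blowing up the intersection points of some curves, but then the bound on $k$ grows with the torsion. The strength of Theorem \ref{thm:MT} is that its bound depends neither on the numbers $c(p^i)$ nor on how many primes occur. To our knowledge, no bound of this kind was known even for $\bt=2$. Our main result gives one up to $\bt=4$.

\begin{theorem}\label{thm:main1}
There is a constant $k_0$ such that every Smale-Barden manifold with $i(M)\in\{0,\infty\}$, $\bt(M)\leq4$ and $k\geq k_0$ admits a semi-regular Sasakian structure.

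More generally, for every $t$ there is a constant $k_0(t)$ such that the same conclusion holds if $i(M)\in\{0,\infty\}$, $\bt(M)\leq t$, $k\geq k_0(t)$, and for each prime $p$ the non-zero numbers $c(p^i)$ take at most four different values.
\end{theorem}

Using singular surfaces, we can treat every value of $\bt$, provided that the number of terms in the torsion is bounded.

\begin{theorem}\label{thm:main2}
For every $r$ there is a constant $k_1(r)$ with the following property. Let $m_1,\ldots,m_r\geq2$ and $g_1,\ldots,g_r\geq0$ be arbitrary integers, and let $M$ be a Smale-Barden manifold with $i(M)\in\{0,\infty\}$ and
$$
H_2(M,\ZZ)=\ZZ^k\oplus\Big(\bigoplus_{i=1}^r\ZZ_{m_i}^{2g_i}\Big),\qquad k\geq k_1(r).
$$
Then $M$ admits a Sasakian structure.
\end{theorem}

In particular, if the torsion is a $p$-group, Question \ref{q:BG} has a positive answer whenever $k\geq k_1(\bt(M))$. Our constants are very large and we do not optimize them. They cannot be replaced by $1$, already for $\bt=2$ (Proposition \ref{prop:small}). We do not settle whether the bound can be made independent of the number of primes for all manifolds with a given $\bt\geq5$.

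Let us explain the method. As in \cite{K,MT}, we construct Seifert bundles over algebraic surfaces. Each prime $p$ requires a family of disjoint curves whose genera are prescribed by the $c(p^i)$. All of them but at most one have negative self-intersection, and all the families must fit on one surface of bounded second Betti number. We obtain them by pulling back $(-1)$-curves of a fixed rational surface to a double cover. Ramified covers were used to produce negative curves of positive genus in \cite[Section 4]{Neg}. The genera are controlled by an embedding in the lattice $E_{10}$, whose rank is the origin of the number four. For Theorem \ref{thm:main2} we keep the Betti number bounded by contracting chains of rational curves, a device used for this purpose in \cite{CMST}. As in \cite{MT}, fundamental groups are computed with a theorem of Nori.

\section{Seifert bundles and Sasakian structures}\label{sec:seifert}

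We refer to \cite{BG,K,Mu1} for cyclic orbifolds and Seifert bundles. A compact manifold with a Sasakian structure also has a quasi-regular one \cite{R}, and it is then a Seifert bundle over a projective cyclic orbifold $X$. Conversely, let $\cL$ be an ample orbifold line bundle on $X$ such that each local group acts faithfully on the fibre. Then the circle bundle $M$ of $\cL$ is a Sasakian manifold \cite[Theorems 7.5.1, 7.5.2]{BG}. The structure is {\it semi-regular} if the surface underlying $X$ is smooth. There is an exact sequence $\pi_1(S^1)\to\pi_1(M)\to\pi_1^{\orb}(X)\to1$.

\begin{theorem}[{\cite{K}, \cite[Theorem 36]{Mu1}}]\label{thm:homology}
Let $M\to X$ be a Seifert bundle over a cyclic $4$-orbifold, with isotropy surfaces $D_i$ of genus $g_i$ and multiplicity $m_i$. If $H_1(M,\ZZ)=0$, then $H^2(X,\ZZ)\to\bigoplus H^2(D_i,\ZZ_{m_i})$ is surjective and
$$
H_2(M,\ZZ)=\ZZ^{b_2(X)-1}\oplus\Big(\bigoplus\ZZ_{m_i}^{2g_i}\Big).
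$$
\end{theorem}

\begin{theorem}[{\cite[Proposition 3.27]{Nori}}]\label{thm:nori}
Let $D,E$ be curves on a smooth projective surface $X$ which meet transversally. Assume that $D$ is nodal and that its components are smooth, of positive self-intersection. Then the kernel of $\pi_1(X-(D\cup E))\to\pi_1(X-E)$ is abelian.
\end{theorem}

\begin{definition}
An {\it admissible orbifold} consists of:
\begin{itemize}
\item a normal projective surface $X$ whose singular points are of type $A_{2j}$, that is, quotients by cyclic subgroups of $SL(2,\CC)$ of odd order;
\item smooth irreducible curves $D_i\subset X^{\reg}$ whose union is nodal;
\item multiplicities $m_i\geq1$, which are coprime for curves that intersect.
\end{itemize}
\end{definition}

These data define a cyclic orbifold. Its group $\pi_1^{\orb}(X)$ is the quotient of $\pi_1(X^{\reg}-\bigcup D_i)$ by the $m_i$-th powers of the meridians of the $D_i$. We shall use the following observation:
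\begin{itemize}
\item[$(*)$] After blowing up a general point of $D_i$, the meridian of $D_i$ bounds a disc in the exceptional curve. So the new orbifold has the same fundamental group as the old one with $D_i$ deleted from the list of curves.
\end{itemize}

\begin{proposition}\label{prop:seifert}
Let $X$ be an admissible orbifold with $\pi_1^{\orb}(X)=1$. Suppose that some Weil divisor $G$ generates the local class group at each singular point. Then every Smale-Barden manifold with $i(M)\in\{0,\infty\}$ and
$$
H_2(M,\ZZ)=\ZZ^k\oplus\Big(\bigoplus\ZZ_{m_i}^{2g(D_i)}\Big),\qquad k\geq b_2(X)+1,
$$
admits a Sasakian structure, which is semi-regular if $X$ is smooth.
\end{proposition}

\begin{proof}
Let $\hat X$ be the blow-up of $q=k+1-b_2(X)\geq2$ general points, with exceptional curves $E_1,\ldots,E_q$. Let $K^{\orb}=K_X+\sum(1-\frac1{m_i})D_i$, and let $H$ be an ample Cartier divisor on $X$. For $\eta\in\{1,2\}$ and $a$ large, the orbifold line bundle
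$$
\cL=K^{\orb}+2G+2aH-E_1-\ldots-E_{q-1}-\eta E_q
$$
on $\hat X$ is ample. At the points of the $D_i$, the local group acts on $\cL$ as it does on the canonical bundle. This action is faithful, by the coprimality of the multiplicities. At a singular point $K_X$ is Cartier, and $2G$ generates the local class group because its order is odd. So the circle bundle $\pi:M\to\hat X$ of $\cL$ is a Sasakian manifold.

Since $\cL\cdot E_1=1$, the preimage of $E_1$ is a $3$-sphere and the generic fibre is null-homotopic. Hence $\pi_1(M)=\pi_1^{\orb}(\hat X)=1$, and Theorem \ref{thm:homology} gives the required $H_2(M,\ZZ)$.

The class $w_2(M)$ is the reduction of the integral class $\pi^*(K^{\orb}+\sum E_j)$, so $i(M)\in\{0,\infty\}$. If $\eta=1$, then $K^{\orb}+\sum E_j-\cL$ is twice an orbifold line bundle. As $\pi^*\cL$ is trivial, $M$ is spin. If $\eta=2$, the class $E_q-2E_1$ has degree zero on $\cL$, so it lifts to $H_2(M,\ZZ)$. Its canonical degree is odd, so $M$ is not spin. We conclude by the classification of Smale and Barden.
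\end{proof}

\section{Double covers and approximation of the genera}\label{sec:tools}

Our constructions will give the required genera only up to an error of order $N$, where $N$ is a parameter. The next result supplies a number of elliptic curves of order $N^2$, with which we shall correct the error.

\begin{proposition}\label{prop:cover}
Let $S$ be a smooth simply connected projective surface, and let $A$ be an ample divisor with $|2A|$ base point free. Fix integers $\nu,b\geq1$ and put
$$
N=4\nu+2,\qquad R=4\nu^2A^2.
$$
There is a constant $k_2=k_2(S,A,\nu,b)$ with the following property. Let $(Y,D_i,m_i)$ be an admissible orbifold with $\pi_1^{\orb}(Y)=1$ and $b_2(Y)\leq b$, and let $Y\to S$ be a birational morphism which contracts no $D_i$. Put
$$
\hat g(D_i)=2g(D_i)-1+N\,A\cdot D_i,
$$
and let $\mu_1,\ldots,\mu_R\geq1$ be any integers. Then every Smale-Barden manifold with $i(M)\in\{0,\infty\}$ and
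$$
H_2(M,\ZZ)=\ZZ^k\oplus\Big(\bigoplus_i\ZZ_{m_i}^{2\hat g(D_i)}\Big)\oplus\Big(\bigoplus_{j=1}^R\ZZ_{\mu_j}^2\Big),\qquad k\geq k_2,
$$
admits a Sasakian structure, which is semi-regular if $Y$ is smooth.
\end{proposition}

\begin{proof}
Two general members of $|2\nu A|$ meet transversally in $R$ points, which avoid the $D_i$ and the exceptional locus of $Y\to S$. Let $Y^+$ be the blow-up of $Y$ at these points, with exceptional curves $E_1,\ldots,E_R$. The divisor
$$
L=NA-2\sum E_j=2\Big(2\nu A-\sum E_j\Big)+2A
$$
is base point free and $L^2>0$. A general $B\in|2L|$ is smooth and irreducible. It misses the exceptional locus of $Y\to S$ and the nodes of $\bigcup D_i$, and it is transversal to the $D_i$ and the $E_j$.

Let $X'\to Y^+$ be the double cover branched along $B$. The preimage $\tilde D_i$ of $D_i$ is a smooth irreducible curve of genus $2g(D_i)-1+L\cdot D_i=\hat g(D_i)$. The preimage $T_j$ of $E_j$ is an elliptic curve, because $B\cdot E_j=4$. Each $T_j$ is disjoint from all the other curves $\tilde D_i$, $T_l$.

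Let $\Gamma$ be the orbifold fundamental group of $Y^+$, with multiplicities $m_i$ on $D_i$ and $2$ on $B$. As $\pi_1^{\orb}(Y)=1$, it is normally generated by the meridian of $B$. Apply Theorem \ref{thm:nori} on the minimal resolution of $Y^+$, to $B$ and to the union of the $D_i$ and the curves over the singular points. It shows that $\Gamma$ is abelian, so it has order at most $2$. Therefore the connected double cover $(X',\tilde D_i,m_i)$ has trivial orbifold fundamental group. Now blow up a general point of each $T_j$ and give $T_j$ multiplicity $\mu_j$. By $(*)$ we get an admissible orbifold $X$ with $\pi_1^{\orb}(X)=1$. Its Euler characteristic is $2\chi(Y)+3R-\chi(B)$, so $b_2(X)$ is bounded in terms of $S,A,\nu,b$.

It remains to find the divisor $G$ of Proposition \ref{prop:seifert}. The minimal resolution of $Y$ is an iterated blow-up of $S$, so its exceptional curves over $S$ span a unimodular lattice. Hence some divisor has degree $1$ on one end of each chain lying over a singular point of $Y$, and degree $0$ on the remaining curves of these chains. Its image in $Y$ generates all the local class groups. Its pull-back to $X$ does the same, since $X\to Y$ is \'etale over the singular points.
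\end{proof}

We write $|u|=\sum|u_i|$ for $u\in\RR^r$.

\begin{lemma}\label{lem:dirichlet}
Given $r\geq1$ and $\e>0$, there is an integer $n(r,\e)$ such that each non-zero $u\in\RR_{\geq0}^r$ can be written as $u=\tau a+u'$, where
$$
\tau>0,\quad a\in\ZZ_{\geq0}^r,\quad 0<|a|\leq n(r,\e),\quad u'\in\RR^r_{\geq0},\quad |u'|<\e\tau,
$$
and the support of $u'$ is strictly contained in that of $u$.
\end{lemma}

\begin{proof}
By homogeneity and compactness, it is enough to find one vector $a$ which works for all $u$ near a given $v\neq0$. Let $I$ be the support of $v$. By Dirichlet's theorem, for each $\delta>0$ there are $q\geq1$ and $a\in\ZZ_{\geq0}^r$ with support $I$ such that $|qv-a|<\delta$. For $u$ near $v$, put $\tau=\min_{i\in I}u_i/a_i$. Then $u'=u-\tau a$ is non-negative and has smaller support than $u$. For $u=v$ we have $\tau^{-1}=q+O(\delta)$, and so $|u'|/\tau=|\tau^{-1}v-a|=O(\delta)$, with constants depending only on $v$. This is less than $\e$ for small $\delta$. By continuity the inequality persists near $v$.
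\end{proof}

\begin{corollary}\label{cor:dirichlet}
Let $\e_1,\ldots,\e_r\in(0,1]$. Each $u\in\RR_{\geq0}^r$ can be written as
$$
u=\sum_{\ell=1}^r\tau_\ell a_\ell,\qquad a_\ell\in\ZZ_{\geq0}^r,\quad |a_\ell|\leq n(r,\e_\ell),
$$
with $\tau_\ell\geq0$ for all $\ell$, and $\tau_{\ell-1}\leq\e_\ell\tau_\ell$ for $\ell\geq2$.
\end{corollary}

\begin{proof}
Apply the lemma to $u$ with $\e_r$, then to the remainder with $\e_{r-1}$, and so on. The remainder vanishes after at most $r$ steps, and the unused terms are set to zero. Each $\tau_{\ell-1}$ is at most the norm of the preceding remainder, which is at most $\e_\ell\tau_\ell$.
\end{proof}

Note that $\e_\ell$ may be chosen after the bounds on $a_1,\ldots,a_{\ell-1}$ are known.

\section{Conics through general points}\label{sec:conics}

The curves that we need are rigid, and an unbounded number of them meet the same exceptional curve. So Bertini's theorem does not put them in general position, and Theorem \ref{thm:nori} does not apply to them directly. This section deals with both difficulties.

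Let $Y$ be a smooth surface with morphisms $\pi_1,\ldots,\pi_J:Y\to\CP^2$, each of which is a blow-up of distinct points. Let $H_j$ be the pull-back of a line by $\pi_j$, and assume that the classes $H_j$ are distinct. By the Hodge index theorem, $H_j\cdot H_{j'}\geq2$ for $j\neq j'$. We call the members of $|2H_j|$ the {\it $j$-conics}. Five general points of $Y$ lie on a unique $j$-conic.

\begin{lemma}\label{lem:triple}
The $1$-conic, the $2$-conic and the $3$-conic through five general points have no other point in common.
\end{lemma}

\begin{proof}
Let $Q$ be a general $1$-conic. For $j=2,3$, the curve $\pi_j(Q)$ is birational to $Q$ and has degree $2H_1\cdot H_j\geq4$. So the $j$-conics cut on $Q$ a linear system $V_j$ of dimension $5$ and degree at least $8$, which maps $Q$ birationally onto its image.

Let $I$ be the variety of tuples $(Q,Q',z_1,\ldots,z_6)$, where $(Q,Q')$ is a general pair formed by a $1$-conic and a $2$-conic, and the $z_i$ are distinct points of $Q\cap Q'$. The monodromy of the divisors of $V_2$ is the full symmetric group \cite[Chapter III, \S1]{ACGH}, so $I$ is irreducible. It has dimension $10$. The points $z_1,\ldots,z_5$ determine $Q$ and $Q'$, so the projection $I\to Y^5$ is dominant and generically finite.

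Suppose that the lemma is false. The closed condition that $z_1,\ldots,z_6$ lie on a $3$-conic then holds on a dense subset of $I$, hence on all of $I$. Thus the whole of $Q\cap Q'$ lies on the $3$-conic through $z_1,\ldots,z_5$. This gives $H_1\cdot H_2\leq H_1\cdot H_3$, and by symmetry equality holds. So the general divisor of $V_2$ belongs to $V_3$, and $V_2=V_3$.

Let $E$ be a curve contracted by $\pi_2$, but by neither $\pi_1$ nor $\pi_3$. A general $Q$ meets $E$ in $2H_1\cdot E\geq2$ distinct points, which lie on no curve contracted by $\pi_3$. These points are separated by $V_3$ and not by $V_2$, which is absurd. By symmetry, each curve contracted by one of $\pi_1,\pi_2,\pi_3$ is contracted by at least two of them. So any two such curves are contracted by a common $\pi_j$, and are disjoint. There are therefore at most $b_2(Y)-1$ of them. But each $\pi_j$ contracts exactly $b_2(Y)-1$ curves. Hence the three maps contract the same curves and $H_1=H_2=H_3$, a contradiction.
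\end{proof}

Let $D\subset Y$ be a nodal curve with smooth components, possibly empty. Let $Y'$ be the blow-up of $Y$ at general points $s_1,\ldots,s_4,x_1,\ldots,x_n$. Denote by $C_{j,a}$ the strict transform of the $j$-conic through $s_1,\ldots,s_4,x_a$. It is a smooth rational curve, of class
$$
2H_j-E_{s_1}-\ldots-E_{s_4}-E_{x_a}.
$$

\begin{proposition}\label{prop:conics}
\begin{enumerate}
\item The curve $D'=D\cup\bigcup_{j,a}C_{j,a}$ is nodal.
\item Let $m_{j,a}\geq1$ be integers such that, for each $a$, the numbers $m_{1,a},\ldots,m_{J,a}$ are pairwise coprime. Then the meridians of all the $C_{j,a}$ are trivial in the quotient of $\pi_1(Y'-D')$ by their $m_{j,a}$-th powers.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After blowing up $s_1,\ldots,s_4$, the $j$-conics through these points are the fibres of a morphism $\varphi_j$ to $\CP^1$. For $j\neq j'$ the map $(\varphi_j,\varphi_{j'})$ is dominant, since $4H_j\cdot H_{j'}-4>0$. Choose the points $x_a$ one at a time. Let $D^+$ be the union of $D$, the $E_{s_i}$ and the fibres chosen earlier.

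The fibres through a general point $x$ are smooth, are transversal to $D^+$, and avoid its singular points. Any two of them meet transversally and away from $D^+$, because $(\varphi_j(x),\varphi_{j'}(x))$ is a general point of $\CP^1\times\CP^1$. Any three meet only at $x$, by Lemma \ref{lem:triple}. Blowing up $x$ separates them there.

(2) Fix $a$ and write $x=x_a$. The curve $E_x$ meets $D'$ only at one point of each $C_{j,a}$. We claim that the image of $\pi_1(E_x-D')$ in $\pi_1(Y'-D')$ is abelian. This suffices. Indeed, the meridians of $C_{1,a},\ldots,C_{J,a}$ on $E_x$ then commute, have product $1$, and have pairwise coprime orders in the quotient. So each of them is trivial there.

The triples $(Y',D',E_x)$ form a topologically locally trivial family over a Zariski open set $U$ of configurations of points. So it is enough to prove the claim for one configuration in $U$. Take local coordinates $y\in\CC^2$ centred at a general point $P$ of $Y$. Take general vectors $v_1,v_2,v_3\in\CC^2$, and general points $s_3$, $s_4$ and $x_b$ for $b\neq a$. Put
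$$
s_1=\delta v_1,\qquad s_2=\delta v_2,\qquad x=\delta v_3.
$$
This configuration lies in $U$ for small $\delta\neq0$.

Let $l_j(s)$ be a linear form which defines the tangent at $P$ to the member of $|H_j|$ through $P$ and $s$. The maps $s\mapsto[l_j(s)]$ are non-constant and pairwise distinct, since their fibres have class $H_j$. So the $2J$ forms $l_j(s_3),l_j(s_4)$ are pairwise non-proportional. Moreover, any three of the quadratic forms $q_j=l_j(s_3)l_j(s_4)$ are linearly independent. Indeed, this is an open condition, and it holds for $s_4=s_3$.

As $\delta\to0$, the $j$-conic through $s_1,\ldots,s_4,x$ tends to the $j$-conic through $s_3,s_4$ which is singular at $P$. The latter has local equation $q_j(y)+O(|y|^3)$. Use the coordinate $y/\delta$ and divide the equations by $\delta^2$. The curves then converge, on compact subsets of $\CC^2$, to the plane conic $\Gamma_j$ through $v_1,v_2,v_3$ with quadratic part $q_j$. For $b\neq a$, the $j$-conic through $s_1,\ldots,s_4,x_b$ tends to a curve which is smooth at $P$. In the coordinate $y/\delta$ it therefore converges to the line $L_{12}$ through $v_1,v_2$.

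Since the $v_i$ are general, the $\Gamma_j$ are smooth. They have distinct tangents at $v_3$, because a tangency would force $q_j/q_{j'}$ to take the same value at $v_1-v_3$ and $v_2-v_3$. Let $\Sigma$ be the blow-up of $\CP^2\supset\CC^2$ at $v_1,v_2,v_3$, and keep the same names for strict transforms. The $\Gamma_j$ belong to a base point free net on $\Sigma$, with $\Gamma_j\cdot\Gamma_{j'}=\Gamma_j^2=1$. Any three of them span the net, so they have no common point. They meet the line at infinity $L_\infty$ in $2J$ distinct points, and they are disjoint from the $(-1)$-curve $L_{12}$. As $\Sigma-L_{12}$ is simply connected, Theorem \ref{thm:nori} shows that
$$
\Omega=\Sigma-\Big(L_{12}\cup L_\infty\cup\bigcup\Gamma_j\Big)
$$
has abelian fundamental group.

Thus the commutators of a finite set of generators of $\pi_1(E_{v_3}\cap\Omega)$ bound singular discs in $\Omega$. These discs are compact. So for small $\delta$ they lie, after rescaling, in $Y'-D'$, and the same loops generate $\pi_1(E_x-D')$. This proves the claim.
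\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sec:main1}

Let $Y$ be the blow-up of $\CP^2$ at points whose coordinates are algebraically independent over $\QQ$. We call {\it plane class} the pull-back of a line by a birational morphism $Y\to\CP^2$. The Weyl group of $Y$ is generated by the reflections in the classes $E_i-E_j$ and $H-E_i-E_j-E_l$. We use the following classical facts \cite{Na,DO}. The plane classes form one orbit of the Weyl group, and each of them presents $Y$ as a blow-up of distinct points. The Weyl group also permutes the classes of the $(-1)$-curves.

Let $Y_0$ be such a blow-up at ten points, with canonical class $K$. Then $K^2=-1$, and $\Lambda=K^\perp$ is the even unimodular lattice $E_{10}$ of signature $(1,9)$. The Weyl group acts transitively on the primitive isotropic vectors in the closed positive cone of $\Lambda$, and also on the vectors of square $2$ in this cone \cite[Chapter II]{CD}. In particular, $e+K$ is the class of a $(-1)$-curve for every such isotropic vector $e$.

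Let $S$ be the del Pezzo surface obtained by blowing up only the first eight points, and let $A=-K_S$. Then $A^2=1$ and $|2A|$ is base point free. On $Y_0$ we have
$$
A=h+K,\qquad h\in\Lambda,\quad h^2=2.
$$

\begin{lemma}\label{lem:embed}
Every even lattice $V$ of signature $(1,r-1)$, with $r\leq7$, embeds isometrically in $\Lambda$.
\end{lemma}

\begin{proof}
The codimension is at least $3$, so $V\otimes\QQ_p$ embeds in $\Lambda\otimes\QQ_p$ for every $p$. There is no obstruction over $\RR$. By the Hasse-Minkowski theorem, $V\otimes\QQ$ embeds in $\Lambda\otimes\QQ$. The image of $V$ lies in a maximal even lattice $\Lambda'$ of $\Lambda\otimes\QQ$. All maximal even lattices belong to the same genus, and $\Lambda$ is one of them (for these facts see \cite[63:21, 66:3, 91:2]{OM}). So $\Lambda'$ is even and unimodular of signature $(1,9)$, and hence isomorphic to $\Lambda$.
\end{proof}

\begin{lemma}\label{lem:gram}
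Let $s\leq4$, let $n_1,\ldots,n_s$ be positive integers, and let $b_0=1$. Let $b_1,\ldots,b_s$ be even integers with
$$
b_\ell\geq2\cdot10^4\,(1+n_1+\ldots+n_{\ell-1})^2\,b_{\ell-1},\qquad 1\leq\ell\leq s.
$$
Then there are plane classes $H_1,\ldots,H_s$ on $Y_0$ such that
\begin{equation}\label{eqn:rec}
\Big(A+\sum_{j<\ell}6n_jb_jH_j\Big)\cdot H_\ell=3b_\ell,\qquad1\leq\ell\leq s.
\end{equation}
\end{lemma}

\begin{proof}
We first construct the intersection matrix in an abstract Lorentzian space, and then embed it in $\Lambda$. We write $\|v\|=|v^2|^{1/2}$.

\smallskip
\noindent{\it Step 1.} Put $y_\ell=b_\ell+1+\frac{130}7\sum_{j<\ell}n_jb_j$, so that $b_\ell\leq y_\ell\leq2b_\ell$. We construct a basis $u_0,\ldots,u_s$ of $\RR^{1,s}$, lying in the positive cone, such that $u_0^2=2$ and
\begin{equation}\label{eqn:u}
u_\ell^2=\tfrac87,\qquad u_j\cdot u_\ell\in\tfrac87+\ZZ\quad(1\leq j<\ell),\qquad\lambda_{\ell-1}\cdot u_\ell=y_\ell
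\end{equation}
for $\ell\geq1$. Here $\lambda_\ell=u_0+\sum_{j=1}^{\ell}18n_jb_ju_j$. We proceed by induction, with $u_0,\ldots,u_\ell$ spanning $\RR^{1,\ell}$, and we also require:
\begin{itemize}
\item[(a)] $\|\lambda_\ell\|\leq42n_\ell b_\ell$;
\item[(b)] the orthogonal projection to $\lambda_\ell^\perp$ of any non-zero integer combination of $u_1,\ldots,u_\ell$ has length at least $2^{1-\ell}/\big(25(n_1+\ldots+n_\ell)\big)$.
\end{itemize}

To construct $u_\ell$, write $\lambda=\lambda_{\ell-1}$, $y=y_\ell$ and $n=1+n_1+\ldots+n_{\ell-1}$. By (a), or directly if $\ell=1$, the number $\rho=y/\|\lambda\|$ is at least $400n$. By (b), the projections of $u_1,\ldots,u_{\ell-1}$ span a full lattice in the definite space $\lambda^\perp\subset\RR^{1,\ell-1}$. Its rank is at most $3$, and its non-zero vectors have length at least $1/(100n)$.

The vectors $\xi\in\lambda^\perp$ such that $(y\lambda/\lambda^2+\xi)\cdot u_j\in\frac87+\ZZ$ for $1\leq j<\ell$ form a coset of the dual lattice. By the transference theorem \cite{Ba}, the minimal length of a lattice times the covering radius of its dual is at most half the rank. So we can choose $\xi$ with $\|\xi\|\leq150n$ (for $\ell=1$, take $\xi=0$). Put
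$$
u_\ell=y\lambda/\lambda^2+\xi+\zeta,
$$
where $\zeta$ spans the new negative direction and $\|\zeta\|^2=\rho^2-\|\xi\|^2-\frac87>0$. Then \eqref{eqn:u} holds, and $\|\xi+\zeta\|\geq2\|\xi\|$.

Let $c=18n_\ell b_\ell\leq18n_\ell y$. Then
$$
\lambda_\ell^2=\lambda^2+2cy+\tfrac87c^2\leq(21n_\ell y)^2,
$$
which gives (a). For (b), consider $v=v'+mu_\ell$, where $v'$ is an integer combination of $u_1,\ldots,u_{\ell-1}$ and $m\in\ZZ$.

Suppose that $v'\neq0$, and let $v''$ be its projection to $\lambda^\perp$. The plane $\Pi$ spanned by $\lambda$ and $\xi+\zeta$ contains $u_\ell$ and $\lambda_\ell$. We have
$$
|v''\cdot(\xi+\zeta)|=|v''\cdot\xi|\leq\tfrac12\|v''\|\,\|\xi+\zeta\|.
$$
So the projection of $v$ to $\Pi^\perp\subset\lambda_\ell^\perp$ has length at least $\frac12\|v''\|$, and the induction hypothesis applies.

If $v'=0$, it is enough to note that the projection of $u_\ell$ to $\lambda_\ell^\perp$ has squared length
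$$
\frac{(u_\ell\cdot\lambda_\ell)^2-u_\ell^2\lambda_\ell^2}{\lambda_\ell^2}=\frac{y^2-\frac87\lambda^2}{\lambda_\ell^2}\geq\frac{5/7}{(21n_\ell)^2}\geq\frac1{(25n_\ell)^2}.
$$

\smallskip
\noindent{\it Step 2.} Add to $\RR^{1,s}$ an orthogonal negative definite plane, with basis $\alpha,w$ such that $\alpha^2=-2$, $w^2=-4$ and $\alpha\cdot w=1$. Put $e_\ell=u_\ell+\frac17(2\alpha-3w)$. Then
$$
e_\ell^2=0,\quad e_\ell\cdot\alpha=-1,\quad e_\ell\cdot w=2,\quad e_j\cdot e_\ell=u_j\cdot u_\ell-\tfrac87\in\ZZ.
$$
The last equation of \eqref{eqn:u} becomes
\begin{equation}\label{eqn:b}
b_\ell=u_0\cdot e_\ell-1+\sum_{j<\ell}2n_jb_j(9e_j\cdot e_\ell+1).
\end{equation}
So $u_0\cdot e_\ell$ is an odd integer, and it is positive by Step 1. Hence $\alpha,w,u_0,e_1,\ldots,e_s$ span an even lattice of signature $(1,s+2)$, whose rank is at most $7$. By Lemma \ref{lem:embed} we can embed it in $\Lambda$. Composing with an isometry of $\Lambda$, we arrange that $u_0=h$.

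\smallskip
\noindent{\it Step 3.} The vectors $e_\ell$, $e_\ell-\alpha$ and $e_\ell+w$ are isotropic, and
$$
e_\ell\cdot(e_\ell-\alpha)=1,\qquad e_\ell\cdot(e_\ell+w)=(e_\ell-\alpha)\cdot(e_\ell+w)=2.
$$
All three have the same odd positive product with $h$. So they are primitive and lie in the closed positive cone. Adding $K$ to them, we get three $(-1)$-curves. The first two are disjoint, and the third meets each of them once. After contracting the first two, the third becomes a smooth rational curve of self-intersection $1$. So the sum
$$
H_\ell=3e_\ell-\alpha+w+3K
$$
is a plane class. We compute $A\cdot H_\ell=3(h\cdot e_\ell-1)$ and $H_j\cdot H_\ell=9e_j\cdot e_\ell+1$. Thus \eqref{eqn:rec} is three times \eqref{eqn:b}.
\end{proof}

Now fix $t$. Define successively, for $\ell=1,\ldots,4$,
$$
\e_\ell^{-1}=4\cdot10^4\,(1+n_1+\ldots+n_{\ell-1})^2,\qquad n_\ell=2t\,n(4,\e_\ell).
$$
Let $Y_\ell$ be the blow-up of $Y_{\ell-1}$ at points $s_{\ell,1},\ldots,s_{\ell,4},x_{\ell,1},\ldots,x_{\ell,n_\ell}$, which we call the points of {\it level} $\ell$. We take the coordinates of all the points algebraically independent. The surface $Y=Y_4$ depends only on $t$.

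For a plane class $H$ on $Y_{\ell-1}$, let $C_\ell(H,a)\subset Y$ be the strict transform of the member of $|2H|$ through $s_{\ell,1},\ldots,s_{\ell,4},x_{\ell,a}$.

\begin{lemma}\label{lem:levels}
Let $1\leq\ell_0\leq4$. Let $b_{\ell_0},\ldots,b_4$ be even integers with $b_{\ell_0}\geq2\cdot10^4$ and $b_\ell\geq b_{\ell-1}/(2\e_\ell)$ for $\ell>\ell_0$. Then there are plane classes $\hat H_\ell$ on $Y_{\ell-1}$, for $\ell_0\leq\ell\leq4$, such that the curves $C_\ell(\hat H_\ell,a)$, for all $\ell$ and $a$, are pairwise disjoint and
$$
A\cdot C_\ell(\hat H_\ell,a)=6b_\ell.
$$
\end{lemma}

\begin{proof}
Let $H_{\ell_0},\ldots,H_4$ be the plane classes on $Y_0$ given by Lemma \ref{lem:gram}, applied to the $n_\ell,b_\ell$ with $\ell\geq\ell_0$. Put $\Phi_\ell=2H_\ell-\sum_iE_{s_{\ell,i}}$.

Group the $n_\ell$ points $x_{\ell,a}$ in pairs $\{x,x'\}$. The classes $E_x-E_{x'}$ and $\Phi_\ell-E_x-E_{x'}$, for all the pairs, are mutually orthogonal. The reflections in them belong to the Weyl group of $Y_\ell$. Let $\sigma_\ell$ be the product of these reflections. It is an involution of $\Pic(Y)$ which fixes the exceptional classes of the other levels. It satisfies $\sigma_\ell(E_{x_{\ell,a}})=\Phi_\ell-E_{x_{\ell,a}}$ and, for $v\in\Pic(Y_0)$,
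$$
\sigma_\ell(v)=v+(v\cdot\Phi_\ell)\Big(\frac{n_\ell}2\Phi_\ell-\sum_aE_{x_{\ell,a}}\Big).
$$
So the component of $\sigma_\ell(v)$ in $\Pic(Y_0)$ is $v+2n_\ell(v\cdot H_\ell)H_\ell$.

Let $\gamma_\ell=\sigma_{\ell_0}\cdots\sigma_\ell$, with $\gamma_{\ell_0-1}$ the identity. Then $\hat H_\ell=\gamma_{\ell-1}(H_\ell)$ is a plane class on $Y_{\ell-1}$. By induction and \eqref{eqn:rec}, the component of $\gamma_{\ell-1}^{-1}(A)=\sigma_{\ell-1}\cdots\sigma_{\ell_0}(A)$ in $\Pic(Y_0)$ is $A+\sum_{j<\ell}6n_jb_jH_j$. Hence $A\cdot\hat H_\ell=3b_\ell$, which gives the degrees. Finally, the class of $C_\ell(\hat H_\ell,a)$ is
$$
\gamma_{\ell-1}(\Phi_\ell-E_{x_{\ell,a}})=\gamma_4(E_{x_{\ell,a}}).
$$
These classes are mutually orthogonal, so the curves are disjoint.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main1}.}
The first statement is the case $t=4$ of the second. Let $T=4\cdot10^4$. Choose $\nu$ so large that $N=4\nu+2$ and $R=4\nu^2$ satisfy
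$$
R\geq6NT(n_1+\ldots+n_4).
$$
We show that $k_0(t)=k_2(S,A,\nu,b_2(Y))$ works.

Let $p$ be a prime occurring in the torsion. Choose $g\in\ZZ^4_{\geq0}$ whose entries include all the non-zero numbers $c(p^i)/2$. By Corollary \ref{cor:dirichlet}, we can write $g=6N\sum\tau_\ell a_\ell$ with $t|a_\ell|\leq n_\ell$. Call $\ell$ {\it active} if $\tau_\ell\geq T$. The active levels form a final segment of $\{1,\ldots,4\}$, possibly empty.

For active $\ell$, let $b_\ell$ be the largest even integer not exceeding $\tau_\ell$. Since $b_\ell\geq\tau_\ell/2$, Lemma \ref{lem:levels} applies. It gives a family of disjoint rational curves attached to $p$. This family has $n_\ell$ curves at each active level $\ell$, and they satisfy $\hat g=6Nb_\ell-1$. The error
$$
g'=g-\sum_{\ell\text{ active}}(6Nb_\ell-1)a_\ell
$$
is a non-negative integer vector, and $|g'|\leq6NT\sum|a_\ell|$. So $t|g'|\leq R$.

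For each $i$ with $c(p^i)>0$, choose an index $\kappa$ with $g_\kappa=c(p^i)/2$. Assign the number $p^i$ to $(a_\ell)_\kappa$ curves of each active level $\ell$ in the family of $p$, and to $g'_\kappa$ of the indices $1,\ldots,R$. There are at most $t$ values of $i$, so we can use different curves and different indices for different $i$.

Do this for every prime. Give each curve, as multiplicity, the product of the numbers assigned to it, and define $\mu_1,\ldots,\mu_R$ in the same way. By construction, the torsion group in Proposition \ref{prop:cover} is that of $H_2(M,\ZZ)$.

It remains to check the hypotheses on $Y$. Two curves whose multiplicities are divisible by $p$ belong to the family of $p$, so they are disjoint. At each level, a prime uses at most one plane class. So, for fixed $\ell$ and $a$, the curves $C_\ell(H,a)$ with different $H$ have coprime multiplicities. Apply Proposition \ref{prop:conics} to $Y_0,\ldots,Y_3$ in turn, taking as $D$ the union of the curves of the previous levels. Part (1) shows that we get an admissible orbifold. Part (2) shows that adding a level does not change the orbifold fundamental group, so $\pi_1^{\orb}(Y)=\pi_1(Y_0)=1$. As $Y$ is smooth, Proposition \ref{prop:cover} gives a semi-regular Sasakian structure on $M$.
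\hfill$\Box$

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}

We now need only one family of disjoint curves, so the surface may depend on the genera. The curves will have very complicated singularities, but of bounded multiplicity. These can be resolved at a bounded cost.

\begin{lemma}\label{lem:resolve}
Let $D$ be a reduced curve on a smooth projective surface $S$, and let $\mu=\sum_{P\in D}(\operatorname{mult}_PD-1)$. There is a birational morphism $Y\to S$, which is an isomorphism away from the singular points of $D$, such that:
\begin{itemize}
\item $Y$ is projective, with singular points of type $A_{2j}$ only;
\item the strict transform of $D$ is smooth and lies in $Y^{\reg}$;
\item $b_2(Y)\leq b_2(S)+2\mu$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P_1$ be a point of multiplicity $m\geq2$. Blow it up, and continue as long as the strict transform has a point of multiplicity $m$ on the last exceptional curve. We get points $P_1,\ldots,P_n$ and curves $E_1,\ldots,E_n$.

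For $j<n$, the strict transform of $D$ has intersection number $m$ with $E_j$ before $P_{j+1}$ is blown up, and $0$ afterwards. So $E_1,\ldots,E_{n-1}$ end up as a chain of $(-2)$-curves disjoint from the strict transform. The points of the strict transform on $E_n$ have multiplicities less than $m$, with sum at most $m$. Hence $\mu$ has decreased.

Contract $E_1,\ldots,E_{n-1}$ if $n$ is odd, and $E_2,\ldots,E_{n-1}$ if $n$ is even. The surface remains projective \cite{Ar}, it acquires at most one singular point, of type $A_{2j}$, and $b_2$ has increased by at most $2$. The curve still lies in the smooth locus, so we can repeat the process.
\end{proof}

In this section $S=\CP^1\times\CP^1$, with affine coordinates $(x,y)$, and $A$ is the class of bidegree $(1,1)$. Let $N\geq1$. We consider polynomials $f\in\CC[x,y]$ of degree $d\geq1$ in $y$, whose leading coefficient in $y$ is a power of $x$.

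For general $z\in\CC$, the closure $\Gamma\subset S$ of $\{f=z\}$ is reduced and has no vertical components. Over $\{x\neq0,\infty\}$ it is smooth and does not meet $\{y=\infty\}$. Let $e(f)$ be the number of non-zero roots of $\Disc_y(f-z)$, counted with multiplicity. This is the total ramification of $x:\Gamma\to\CP^1$ over $\CC^*$. Put
$$
\theta(f)=e(f)+N(\deg_xf+\deg_yf).
$$
Let $\hat g(\Gamma)$ be the sum of the numbers $2g(C)-1+NA\cdot C$ over the components $C$ of $\Gamma$, where $g(C)$ is the geometric genus. There are at most $d$ components, and the ramification over $0$ and $\infty$ is at most $2d-2$. So the Riemann-Hurwitz formula gives
\begin{equation}\label{eqn:theta}
|\hat g(\Gamma)-\theta(f)|\leq2d.
\end{equation}

\begin{lemma}\label{lem:steps}
Let $P$ be a monic polynomial in one variable, of degree $n\geq1$. For $c\geq0$, put $\theta_c=\theta(x^cP(f))$. Then
$$
\theta_0=n\,\theta(f),\qquad|\theta_{c+1}-\theta_c|\leq nd+N,\qquad\theta_c\to\infty.
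$$
\end{lemma}

\begin{proof}
A general fibre of $P(f)$ is the disjoint union, over $\CC^*$, of $n$ general fibres of $f$. This gives $\theta_0$. Let $\Delta(x,z)=\Disc_y(P(f)-z)$, which has degree less than $nd$ in $z$. Up to a power of $x$, the discriminant of $x^cP(f)-z$ is $\Delta(x,zx^{-c})$. So for general $z$, the number $e(x^cP(f))$ is the difference between the largest and the smallest value of $i-cj$ over the monomials $x^iz^j$ of $\Delta$. It changes by at most $nd$ when $c$ increases by one, while the degree in $x$ increases by exactly one.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm:main2}.}
Let $\e_1=1$, and define successively $n_\ell=n(r,\e_\ell)$ and $\e_{\ell+1}=1/(2n_\ell+2)$. Put
$$
n=\sum_{\ell=1}^rn_\ell,\qquad d=\prod_{\ell=1}^r(n_\ell+1).
$$
Choose $\nu$ so large that $N=4\nu+2$ and $R=8\nu^2$ satisfy $R\geq6dnN$. All these numbers depend only on $r$.

By Corollary \ref{cor:dirichlet}, we can write $(g_1,\ldots,g_r)=N\sum\tau_\ell a_\ell$ with $|a_\ell|\leq n_\ell$. Call $\ell$ {\it active} if $\tau_\ell\geq4d$. Again the active levels form a final segment.

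We construct a polynomial $f_\ell$ for each active level, and then choose general values $z_{\ell,1},\ldots,z_{\ell,n_\ell}$. For the first active level we take $f_\ell=x^{c_\ell}y$. For the following ones we take
$$
f_\ell=x^{c_\ell}f_{\ell-1}\prod_{a=1}^{n_{\ell-1}}(f_{\ell-1}-z_{\ell-1,a}).
$$
All the $f_\ell$ have degree at most $d$ in $y$. We choose $c_\ell$ so that
\begin{equation}\label{eqn:choice}
N\tau_\ell-3d-N\leq\theta(f_\ell)\leq N\tau_\ell-2d.
\end{equation}
By Lemma \ref{lem:steps}, this is possible provided that the value of $\theta$ for $c_\ell=0$ is at most $N\tau_\ell-2d$. That value is $N$ at the first active level, and at most $(n_{\ell-1}+1)N\tau_{\ell-1}$ at the others. In both cases it is at most $N\tau_\ell/2\leq N\tau_\ell-2d$.

Let $\Gamma_{\ell,a}$ be the closure of $\{f_\ell=z_{\ell,a}\}$. By \eqref{eqn:theta} and \eqref{eqn:choice},
\begin{equation}\label{eqn:error}
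0\leq N\tau_\ell-\hat g(\Gamma_{\ell,a})\leq N+5d\leq6dN.
\end{equation}
The polynomial $f_\ell$ vanishes on the curves of all lower levels, and $z_{\ell,a}\neq0$. So the union $D$ of the $\Gamma_{\ell,a}$ is smooth over $\{x\neq0,\infty\}$. It has no vertical components and has degree at most $dn$ over the $x$-line. Hence it has at most $dn$ components, and the multiplicities of its singular points add up to at most $2dn$.

Apply Lemma \ref{lem:resolve} to $D$, and then blow up a general point on each component. We get a surface $Y$ with $b_2(Y)\leq2+5dn$, on which the components of $D$ are smooth and disjoint. For any choice of multiplicities it is an admissible orbifold. By $(*)$ we have $\pi_1^{\orb}(Y)=\pi_1(Y^{\reg})$. This group is trivial, because $Y^{\reg}$ contains the complement of a finite subset of $S$ as a Zariski open set.

For each $i$ and each active $\ell$, select $(a_\ell)_i$ of the curves $\Gamma_{\ell,a}$, using different curves for different $i$. Give their components multiplicity $m_i$, and give the remaining components multiplicity $1$. Let $g_i'$ be $g_i$ minus the sum of $\hat g$ over the curves selected for $i$. By \eqref{eqn:error}, and since $N\tau_\ell<4dN$ for the inactive levels, the $g_i'$ are non-negative integers with $\sum g_i'\leq6dnN\leq R$. For each $i$, let $g_i'$ of the numbers $\mu_j$ be equal to $m_i$, and let the remaining $\mu_j$ be $1$. Proposition \ref{prop:cover} now proves the theorem, with $k_1(r)=k_2(S,A,\nu,2+5dn)$.
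\hfill$\Box$

\section{The case of small second Betti number}\label{sec:small}

By \cite{Mu2}, the constant in the first part of Theorem \ref{thm:main1} is at least $3$. The following elementary example, in the spirit of \cite{K,Mu2}, shows that the bound $k\geq1$ of Theorem \ref{thm:MT} fails as soon as $\bt=2$.

\begin{proposition}\label{prop:small}
Let $p_1,p_2,p_3$ be distinct primes, and let $M$ be the spin Smale-Barden manifold with
$$
H_2(M,\ZZ)=\ZZ\oplus\bigoplus_{j=1}^3\big(\ZZ_{p_j}^{2j}\oplus\ZZ_{p_j^2}^{2j}\big).
$$
Then $M$ satisfies the condition G-K and admits no Sasakian structure.
\end{proposition}

\begin{proof}
The condition G-K is clear. If $M$ is Sasakian, it is a Seifert bundle over a projective cyclic orbifold $X$ with $b_2(X)=2$. The isotropy curves whose multiplicity is divisible by $p_j$ are disjoint. By Theorem \ref{thm:homology} their classes are linearly independent, so there are exactly two of them, and both have genus $j$. They form an orthogonal basis of $H_2(X,\QQ)$. By the Hodge index theorem, one of them has negative self-intersection. So $X$ contains three distinct negative curves. Each spans a different extremal ray of the cone of curves, which is impossible because this cone is two-dimensional.
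\end{proof}

Theorems \ref{thm:main1} and \ref{thm:main2} leave open the following common generalization. Our proof of Theorem \ref{thm:main1} does not reach it, since a fifth level would require an embedding of a lattice of rank $8$ in Lemma \ref{lem:embed}.

\begin{question}
Let $t\geq5$. Does every Smale-Barden manifold with $i(M)\in\{0,\infty\}$ and $\bt(M)\leq t$ admit a Sasakian structure, once $b_2(M)$ exceeds a constant depending only on $t$?
\end{question}

\end{document}
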